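\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SRev}{\mathrm{SRev}}
\newcommand{\BRev}{\mathrm{BRev}}
\newcommand{\MonRev}{\mathrm{MonRev}}
\newcommand{\BMRev}{\mathrm{BuyManyRev}}
\newcommand{\BkRev}[1]{\mathrm{Buy}^{#1}\mathrm{Rev}}
\newcommand{\Lot}{\mathrm{Lot}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\col}{\mathrm{col}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\begin{document}

\title{Monotonic Mechanisms Can Be Much Better Than Item Pricing:\\ The Gap Is $\Theta(n/\log n)$}
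\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $n\ge2$ items are sold to an additive buyer with correlated values, the optimal mechanism can earn infinitely more than any simple one. Two natural restrictions on the seller remove this gap. One lets the buyer purchase several menu entries, as in buy-many and buy-$k$ mechanisms. The other requires the mechanism to be \emph{monotonic}, so that a buyer with higher values never pays less. Buy-many mechanisms beat item pricing by a factor of $\Theta(\log n)$ in the worst case. For monotonic mechanisms, Ben Moshe, Hart and Nisan placed the factor between $\Omega(\log n)$ and $n$ and left its order open.

We prove that the factor is $\Theta(n/\log n)$, improving both bounds. The lower bound uses a deterministic mechanism built from a chain of matroids. It also holds against all buy-many mechanisms, all menus of polynomial size, and every class of mechanisms with polynomial description length. So no such class approximates the monotonic revenue asymptotically better than item pricing does.

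We also study the two restrictions together. For monotonic buy-$k$ mechanisms the factor remains $\Theta(n/\log n)$ for every fixed $k$. For general $k$ it lies between $\Omega(n/(k^3\log n))$ and $\widetilde O(1+n/k^2)$, whereas without monotonicity it is known to be exponential for $k\le n^{1/2-\varepsilon}$. Finally, we prove the conjecture of Assadi, Kher, Li and Schvartzman that a single two-item distribution separates all levels of the buy-$k$ hierarchy.
\end{abstract}

\section{Introduction}

Which restrictions on a seller make simple mechanisms approximately optimal? Some restriction is needed. For one additive buyer and two items with correlated values, the optimal revenue can be infinite while every finite menu earns a finite amount~\cite{BCKW,HN}. The mechanisms behind these examples have two implausible features. A buyer could often do better by making several purchases, and a buyer whose values go up may pay less. Both features appear in the following variant of an example of Hart and Reny~\cite{HR}.

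\begin{example}
A bookshop sells a novel for \$3, an atlas for \$6, and the pair for \$12. A customer who values the books at \$0 and \$7 buys the atlas and pays \$6. If her value for the novel rises to \$5, she switches to the novel and pays only \$3. If she were allowed two purchases, she would buy the books separately for \$9.
\end{example}

Each feature suggests a restriction. A \emph{buy-many} mechanism remains incentive-compatible when the buyer may purchase any multi-set of menu entries. Such mechanisms earn at most $O(\log n)$ times the item-pricing revenue $\SRev$, and this is tight~\cite{BCKW,CTT}. Assadi, Kher, Li and Schvartzman~\cite{AKLS} asked how much of this restriction is needed, and introduced \emph{buy-$k$} mechanisms, which only have to withstand $k$ purchases. They showed that bundling is an $O(n^2)$-approximation when $k=n$. They also showed that for $k\le n^{1/2-\varepsilon}$ the gap can be $\exp(\Omega(n^\varepsilon))$.

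A \emph{monotonic} mechanism is one whose payment is a nondecreasing function of the buyer's values. Its revenue cannot fall when the seller has underestimated demand. Ben Moshe, Hart and Nisan~\cite{BHN} proved that the optimal monotonic revenue $\MonRev$ is at most $n$ times the revenue of bundling and at most $n$ times $\SRev$. The first bound is tight. They left open whether the second is, and the largest gap they found has order $\log n$. For two natural subclasses of monotonic mechanisms they proved polylogarithmic upper bounds. It was therefore possible that monotonicity limits the seller as much as the buy-many constraint does.

\begin{question}\label{q}
How much more than simple mechanisms can a monotonic mechanism earn? How does the answer change if the mechanism must also be buy-$k$ incentive-compatible?
\end{question}

\subsection{Our Contributions}

Our main result answers the first part of Question~\ref{q} up to a constant factor. Throughout, $\D$ ranges over arbitrarily correlated distributions of additive valuations on $n\ge2$ items. We write $\BRev$ for the bundling revenue and $\BMRev$ for the optimal buy-many revenue.

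\begin{theorem}\label{thm:main}
Each of the three ratios
\[
\sup_\D\frac{\MonRev(\D)}{\SRev(\D)},\qquad
\sup_\D\frac{\MonRev(\D)}{\max\{\SRev(\D),\BRev(\D)\}},\qquad
\sup_\D\frac{\MonRev(\D)}{\BMRev(\D)}
\]
is $\Theta(n/\log n)$. For every fixed $k$, this remains true if the monotonic mechanism must be deterministic and buy-$k$ incentive-compatible.
\end{theorem}

Item pricing and bundling are buy-many mechanisms. So Theorem~\ref{thm:main} follows from Theorems~\ref{thm:ub} and~\ref{thm:lb} below, the latter with $B=n$. We begin with the upper bound.

\begin{theorem}\label{thm:ub}
For every $\D$,
\[
\MonRev(\D)\le\frac{272\,n}{\ln n}\cdot\SRev(\D).
\]
More generally, the same bound holds for $\E_{x\sim\D}f(x)$ whenever $f$ is a nondecreasing Borel function with $0\le f\le p$ and $p$ is the payment rule of some mechanism.
\end{theorem}

The second statement does not restrict the mechanism. It bounds the payment that the seller can count on when the buyer's values may turn out higher than modeled.

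The bound improves as the buyer is allowed more purchases. Let $\MonRev^k$ be the optimal revenue of mechanisms that are both monotonic and buy-$k$ incentive-compatible.

\begin{theorem}\label{thm:ubk}
For every $\D$ and $k$,
\[
\MonRev^k(\D)\le O\!\left(\log^3n+\frac{n\log^7n}{k^2}\right)\cdot\SRev(\D).
\]
\end{theorem}

For comparison, the construction of~\cite{AKLS} gives non-monotonic buy-$k$ mechanisms with a gap of $\exp(\Omega(n/k^2))/\mathrm{poly}(n)$. Under monotonicity, $n/k^2$ moves out of the exponent.

Our lower bound holds against several notions of simplicity at once.

\begin{theorem}\label{thm:lb}
Let $k\ge1$ and $B\ge n$ be integers, and let $\mathcal F$ be any family of at most $2^B$ mechanisms. There are a distribution $\D$ and a deterministic, monotonic, buy-$k$ incentive-compatible mechanism whose revenue on $\D$ is positive and is at least
\[
\Omega\!\left(\frac{n}{k^3\log B}\right)
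\]
times the revenue of every buy-many mechanism, every mechanism with at most $B$ menu entries, and every mechanism in $\mathcal F$.
\end{theorem}

We may take $\mathcal F$ to be all mechanisms with a $B$-bit description in a fixed encoding. For $B=\mathrm{poly}(n)$, no such class improves on the ratio of item pricing by more than a constant factor. Even menus of size $2^{n^\varepsilon}$ lose a factor of $\Omega(n^{1-\varepsilon})$ against $\MonRev$. Theorems~\ref{thm:ubk} and~\ref{thm:lb} show that the gap decays polynomially in $k$, but they do not determine the exponent, which lies between $2$ and $3$.

We also settle Conjecture~1 of~\cite{AKLS}. It concerns the optimal buy-$k$ revenue $\BkRev{k}$, with no monotonicity requirement.

\begin{proposition}\label{prop:strict}
There is a distribution $\D$ over two items, with three types, such that $\BkRev{k}(\D)>\BkRev{k+1}(\D)$ for all $k\ge1$.
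\end{proposition}

\textbf{Our Techniques.} Along a ray $\{ty:t>0\}$ of valuations, every mechanism behaves like a mechanism for one item. The bound of~\cite{BHN} compares each valuation with a point above it on the diagonal ray, at a cost of $\|(1,\dots,1)\|_1=n$. We use a \emph{random} ray with heavy-tailed coordinates and expected norm $O(n/\log n)$. It is unlikely to dominate any particular valuation at the right scale. But at each payment level it probably dominates \emph{some} valuation that pays that much, and by monotonicity this is enough. The idea is modeled on the random-sampling bound of Katz and Trevisan for locally decodable codes~\cite{KT}.

For the lower bound we place buyers at $L$ widely separated scales, as in~\cite{BCKW,HN,AKLS}. The difficulty is to make the payment monotonic at all valuations. At the $j$-th price our mechanism sells any independent set of a matroid $M_j$. If the differences of consecutive rank functions are nondecreasing set functions, then the payment is monotonic. We construct such a chain of length $L=\Omega(n/\log n)$ in which every step doubles the rank of each block of a partition of the items. To do so, we add colors to the expander-based matroids of Balcan and Harvey~\cite{BH}.

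\subsection{Related Work}

Hart and Reny~\cite{HR} showed that the optimal revenue can decrease when values increase. Rubinstein and Weinberg~\cite{RW} showed that for correlated values it can decrease by an infinite factor. The work closest to ours is~\cite{BHN}. Besides the bounds above, it proves an upper bound of $O(\log n)\cdot\SRev$ for mechanisms with a nondecreasing \emph{allocation}, and of $O(\log^2n)\cdot\SRev$ for symmetric deterministic mechanisms. By Theorem~\ref{thm:main}, both subclasses can lose a factor of $n/\mathrm{polylog}(n)$ against general monotonic mechanisms. Hart and Nisan~\cite{HN26} give a mechanism that is monotonic on a finite set of types and has no monotonic extension. This is why a lower bound cannot be built on the support of $\D$ alone.

Buy-many mechanisms were introduced by Briest, Chawla, Kleinberg and Weinberg~\cite{BCKW} and developed by Chawla, Teng and Tzamos~\cite{CTT,CTT20}. We use their notion of an item's lowest price per unit of probability. The formulation of Theorem~\ref{thm:lb} in terms of description length follows~\cite{CTT}, who prove an $\Omega(\log n)$ lower bound of this kind for the buy-many benchmark. The buy-$k$ model is due to~\cite{AKLS}. Our proof of Theorem~\ref{thm:ubk} groups buyers into separated price ranges, as~\cite{AKLS,PSW} do.

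Balcan and Harvey~\cite{BH} used lossless expanders to build matroids in which each set of a large family can be given high or low rank. We need many such matroids, related to one another by the increasing-differences property. The colors provide this relation.

\textbf{Organization.} Section~\ref{sec:prelim} gives the model and basic tools. Sections~\ref{sec:ub},~\ref{sec:ubk} and~\ref{sec:lb} prove Theorems~\ref{thm:ub},~\ref{thm:ubk} and~\ref{thm:lb}. Section~\ref{sec:conc} lists open questions, and Appendix~\ref{app} proves Proposition~\ref{prop:strict}.

\section{Preliminaries and Notation}\label{sec:prelim}

A valuation, or type, is a vector $x\in\R^n_{\ge0}$. Inequalities and maxima of vectors are coordinate-wise, $\|x\|$ is the $\ell_1$ norm, and $\one_S$ is the indicator vector of a set $S$.

A \emph{mechanism} is a pair of Borel maps $q:\R^n_{\ge0}\to[0,1]^n$ and $p:\R^n_{\ge0}\to\R_{\ge0}$ such that
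\[
u(x):=x\cdot q(x)-p(x)\ \ge\ \max\{0,\ x\cdot q(y)-p(y)\}\qquad\text{for all }x,y.
\]
The pairs $(q(y),p(y))$ are its \emph{menu entries}, and its revenue is $\E_{x\sim\D}\,p(x)$. It is \emph{deterministic} if $q$ takes values in $\{0,1\}^n$. As in~\cite{BHN}, it is \emph{monotonic} if $p(x)\le p(y)$ for all $x\le y$ in $\R^n_{\ge0}$.

For a finite multi-set $\Lambda$ of entries, let $p(\Lambda)$ be its total price, and let $\Lot(\Lambda)_i=1-\prod_{(q',p')\in\Lambda}(1-q'_i)$ be the probability that it yields item $i$. Following~\cite{AKLS}, a mechanism is \emph{buy-$k$ incentive-compatible} for $\D$ if
\[
u(x)\ge x\cdot\Lot(\Lambda)-p(\Lambda)
\]
for every $x$ in the support of $\D$ and every multi-set $\Lambda$ of at most $k$ entries of the whole menu. It is \emph{buy-many} if this holds for all $k$. Allowing adaptive purchases only shrinks these classes, and makes no difference for deterministic mechanisms. So Theorems~\ref{thm:main}--\ref{thm:lb} also hold for adaptive buyers.

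\subsection{Benchmarks of Interest}

\begin{itemize}
\item $\SRev(\D)=\sum_ir_i$, where $r_i=\sup_{z>0}z\Pr[x_i\ge z]$.
\item $\BRev(\D)=\sup_{z>0}z\Pr[\|x\|\ge z]$.
\item $\BkRev{k}(\D)$ and $\BMRev(\D)$ are the suprema of revenue over buy-$k$ and buy-many mechanisms.
\item $\MonRev^k(\D)$ is the supremum over monotonic buy-$k$ mechanisms, and $\MonRev=\MonRev^1$.
\end{itemize}
The upper bounds are trivial if $\SRev(\D)$ is zero or infinite. In their proofs we therefore rescale money so that
\begin{equation}\label{eq:norm}
\sum_ir_i=1,\qquad \Pr[x_i\ge z]\le r_i/z\quad\text{for all }z>0.
\end{equation}

\subsection{Gain Along a Ray: An Intermediary Measure}

\begin{definition}
For a mechanism, a vector $y\ge0$ and $t>0$, let
\[
U_t(y)=\frac{u(ty)}t=\max_{\text{entries }(q',p')}\left(y\cdot q'-\frac{p'}t\right).
\]
The \emph{gain} of $y$ on an interval $I=[s,t]\subset(0,\infty)$ is $\gain_I(y)=U_t(y)-U_s(y)$.
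\end{definition}

Thus $U_t(y)$ is the utility of type $y$ when all prices are divided by $t$.

\subsection{Some Useful Properties}

The first property is a form of the standard one-dimensional payment identity.

\begin{claim}\label{cl:ray}
For every mechanism, $\gain_I(y)=\int_Ip(ty)\,t^{-2}\,dt$, and $\int_0^\infty p(ty)\,t^{-2}\,dt\le\|y\|$.
\end{claim}

\begin{proof}
The function $t\mapsto u(ty)$ is convex with subgradient $y\cdot q(ty)$. Hence $U_t(y)$ is locally Lipschitz in $t$, and its derivative is $(ty\cdot q(ty)-u(ty))/t^2=p(ty)/t^2$ almost everywhere. The inequality follows from $0\le U_t(y)\le\|y\|$.
\end{proof}

\begin{claim}\label{cl:pack}
For a monotonic mechanism, vectors $y^1,\dots,y^s\ge0$, and intervals $I_1,\dots,I_s$ with disjoint interiors, $\sum_j\gain_{I_j}(y^j)\le\|\max_jy^j\|$.
\end{claim}

\begin{proof}
Let $y=\max_jy^j$. Then $p(ty^j)\le p(ty)$ for all $j$ and $t$. Apply Claim~\ref{cl:ray}.
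\end{proof}

The \emph{unit cost} $c_i\in[0,\infty]$ of item $i$ is the infimum of $p'/q'_i$ over all entries with $q'_i>0$. In particular, $c_i\le p(x)/q_i(x)$ whenever $q_i(x)>0$.

\begin{claim}\label{cl:unit}
If a mechanism is buy-$2$ incentive-compatible, then $x_i(1-q_i(x))\le c_i$ for every $x$ in the support and every $i$.
\end{claim}

\begin{proof}
Buying an entry $(q',p')$ in addition to her own raises the buyer's value by at least $x_i(1-q_i(x))q'_i$. This cannot exceed $p'$.
\end{proof}

\section{Item Pricing Approximates the Optimal Monotonic Revenue}\label{sec:ub}

Assume~\eqref{eq:norm} and put $\lambda=(\ln n)/64$. Call item $i$ \emph{heavy} if $r_i>n^{-1/2}$ and \emph{light} otherwise. Define a random vector $Y$ with independent coordinates. For heavy items, $Y_i=8$. For light items, $\Pr[Y_i\ge z]=(\lambda z)^{-2}$ for $z\ge1/\lambda$. There are at most $\sqrt n$ heavy items, so
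\begin{equation}\label{eq:Y}
\E\|Y\|\le8\sqrt n+\frac{2n}\lambda\le\frac{136\,n}{\ln n}.
\end{equation}

\begin{lemma}\label{lem:dom}
Let $Z$ be a random vector that lies almost surely in a set $A\subseteq\R^n_{\ge0}$ and satisfies $\Pr[Z_i\ge z]\le r_i/z$ for all $i$ and $z>0$. Then $A$ has a finite subset $A'$ such that, with probability at least $1/2$, $Y\ge v$ for some $v\in A'$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
It suffices to prove the general statement, since for a monotonic mechanism we may take $f=p$. Fix $\theta\ge0$ with $\alpha:=\Pr[f(x)>\theta]>0$. Let $Z$ be distributed as $\alpha x$ conditioned on $f(x)>\theta$. Then
\[
\Pr[Z_i\ge z]\le\frac{\Pr[x_i\ge z/\alpha]}\alpha\le\frac{r_i}z.
\]
Apply Lemma~\ref{lem:dom} with $A=\{v:f(v/\alpha)>\theta\}$. Since $f$ is nondecreasing, with probability at least $1/2$ we have $p(tY)\ge f(tY)>\theta$ for all $t\ge1/\alpha$. Hence, for every $\theta\ge0$,
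\[
\E\int_0^\infty\one[p(tY)>\theta]\,\frac{dt}{t^2}\ \ge\ \frac12\Pr[f(x)>\theta].
\]
Integrating over $\theta$ and using Claim~\ref{cl:ray} gives
\[
\E f(x)\le2\,\E\int_0^\infty p(tY)\,\frac{dt}{t^2}\le2\,\E\|Y\|.
\]
The theorem follows from~\eqref{eq:Y}.
\end{proof}

\subsection{A Random Ray Dominates Some Type: Proof of Lemma~\ref{lem:dom}}

For $v\ge0$, let $T(v)$ be the set of light items with $v_i>1/\lambda$, and let $\kappa(v)=\sum_{i\in T(v)}\ln(\lambda v_i)$. The tail bounds on $Z$ give
\[
\Pr[\max_iZ_i>8]\le\frac18,\qquad
\E|T(Z)|\le\lambda,\qquad
\E\kappa(Z)\le\sum_i\int_{1/\lambda}^\infty\frac{r_i}z\,\frac{dz}z=\lambda.
\]
Call $v\in A$ \emph{good} if $\max_iv_i\le8$, $|T(v)|\le8\lambda$ and $\kappa(v)\le8\lambda$. By Markov's inequality, $Z$ is good with probability at least $5/8$.

We greedily choose good points $v^1,v^2,\dots$, not necessarily distinct, whose sets $T(v^j)$ are pairwise disjoint. After $s$ choices these sets contain at most $8\lambda s$ items. A given light item lies in $T(Z)$ with probability at most $\lambda n^{-1/2}$. So if $s\le\sqrt n/(16\lambda^2)$, then $T(Z)$ meets the earlier sets with probability at most $1/2$, and a further choice exists. We stop at the first $s>\sqrt n/(16\lambda^2)$, and let $A'$ consist of the chosen points.

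For a good point $v$, the inequality $Y_i\ge v_i$ holds automatically outside $T(v)$. The events $Y\ge v^j$ are therefore independent, and they have probability $e^{-2\kappa(v^j)}\ge e^{-16\lambda}=n^{-1/4}$. Since $n^{1/4}\ge(\ln n)^2/32$,
\[
s\,n^{-1/4}\ge\frac{256\,n^{1/4}}{(\ln n)^2}\ge8.
\]
So at least one of these events occurs with probability at least $1-e^{-8}$. \qed

\section{More Purchases Shrink the Gap: Proof of Theorem~\ref{thm:ubk}}\label{sec:ubk}

Assume~\eqref{eq:norm} and fix a monotonic buy-$k$ mechanism. Since $\MonRev^k$ is nonincreasing in $k$, we may assume $k\le n$. Put
\[
\ell=1+\ln n,\qquad\delta=7\ell^2/k.
\]
If $\delta\ge1/700$, then $k=O(\log^2n)$ and Theorem~\ref{thm:ub} suffices. So assume $\delta<1/700$, which implies $n\ge k>4900$.

Consider a type $x$ in the support that pays $p=p(x)>0$, and let $C(x)=\{i:c_i\le p/n^3\}$. Call $x$ \emph{direct} if $\sum_{i\notin C(x)}x_iq_i(x)\ge p/2$, and \emph{indirect} otherwise. Theorem~\ref{thm:ubk} is the sum of the following three bounds.

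\begin{lemma}\label{lem:direct}
Direct types contribute $O(\log n)$ to the revenue.
\end{lemma}

\begin{lemma}\label{lem:low}
Indirect types with $p(x)\le n^{-6}\|x\|$ contribute $O(1)$.
\end{lemma}

\begin{lemma}\label{lem:high}
Indirect types with $p(x)>n^{-6}\|x\|$ contribute $O((1+\delta^2n)\log^3n)$.
\end{lemma}

\subsection{Direct Types: Proof of Lemma~\ref{lem:direct}}

For a direct type, the items $i\notin C(x)$ with $x_iq_i(x)\ge p/(4n)$ contribute at least $p/4$ to $x\cdot q(x)$. Each of them has $0<c_i<\infty$, $x_i\ge c_i/(4n)$ and $n^3c_i>p$. Therefore
\[
\frac p4\le\sum_{i:\,0<c_i<\infty}\min\{x_i,n^3c_i\}\cdot\one[x_i\ge c_i/(4n)].
\]
By~\eqref{eq:norm}, the $i$-th term has expectation at most
\[
\int_0^{n^3c_i}\frac{r_i\,dz}{\max\{z,\,c_i/(4n)\}}=r_i\bigl(1+\ln(4n^4)\bigr).
\]
Summing over $i$ proves the lemma. \qed

\subsection{Types That Pay Little: Proof of Lemma~\ref{lem:low}}

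We first introduce notation for all indirect types $x$. Call an entry \emph{cheap} if its price is at most $p/(4k)$. Buying nothing counts as a cheap entry. For a multi-set $\Lambda$ of at most $k$ cheap entries, define the \emph{residual} $y^\Lambda$ by $y_i^\Lambda=x_i(1-\Lot(\Lambda)_i)$ for $i\in C(x)$, and $y_i^\Lambda=0$ otherwise. Adding an entry with allocation $q'$ to $\Lambda$ lowers $\|y^\Lambda\|$ by $y^\Lambda\cdot q'$. The buy-$k$ constraint gives $x\cdot(q(x)-\Lot(\Lambda))\ge3p/4$. As $x$ is indirect, it follows that
\begin{equation}\label{eq:res}
\|y^\Lambda\|\ge p/4.
\end{equation}

\begin{claim}\label{cl:low}
Let $x$ be indirect and let $\gamma=p/\|x\|$. Some vector of norm $1$ has gain at least $\sqrt\gamma/4$ on the interval $[p/(4k),\,n\|x\|]$.
\end{claim}

\begin{proof}
For a vector $y$, let $\Delta(y)$ be the infimum of $\|y\|-y\cdot q'$ over cheap entries. By~\eqref{eq:res}, $\Delta(y^\Lambda)\ge p/4$ when $|\Lambda|\le1$. Some such residual $y$ has $\Delta(y)\ge\sqrt\gamma\,\|y\|/2$. Indeed, if $y^\emptyset$ does not, then one cheap entry leaves a residual $y$ with $\|y\|<\sqrt\gamma\,\|x\|/2$, and then $\Delta(y)\ge\gamma\|x\|/4\ge\sqrt\gamma\,\|y\|/2$.

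Let $\hat y=y/\|y\|$. At $t=p/(4k)$, every entry that is not cheap has $\hat y\cdot q'-p'/t<0$. Hence $U_t(\hat y)\le1-\Delta(y)/\|y\|$. On the other hand, Claim~\ref{cl:unit} gives $\|y\|-y\cdot q(x)\le\sum_{i\in C(x)}c_i\le p/n^2$. So at $t=n\|x\|$,
\[
U_t(\hat y)\ge\hat y\cdot q(x)-\frac pt\ge1-\frac{p/n^2+p/n}{\|y\|}\ge1-\frac{\Delta(y)}{2\|y\|}.
\]
The gain is at least $\Delta(y)/(2\|y\|)\ge\sqrt\gamma/4$.
\end{proof}

Group the types of Lemma~\ref{lem:low} by the integers $g,j$ with $\gamma\in(2^{-g-1},2^{-g}]$ and $\|x\|\in[2^j,2^{j+1})$. Here $g\ge6\log_2n-1$. A type in group $(g,j)$ has a coordinate of at least $2^j/n$. So the group has probability at most $n2^{-j}$ and contributes at most $2n2^{-g}$.

For types in this group, the interval of Claim~\ref{cl:low} lies in $[2^{j-g-3}/n,\,2^{j+1}n]$. Fix $g$ and a residue class of $j$ modulo $\lceil g+4+2\log_2n\rceil=O(g)$. Within the class these intervals have disjoint interiors. The coordinate-wise maximum of vectors of norm $1$ has norm at most $n$. By Claim~\ref{cl:pack}, the class therefore has $O(n2^{g/2})$ nonempty groups. The total contribution is
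\[
\sum_{g\ge6\log_2n-1}O\bigl(g\,n^2\,2^{-g/2}\bigr)=O(1).
\]
This proves the lemma. \qed

\subsection{Types That Pay More: Proof of Lemma~\ref{lem:high}}

\begin{claim}\label{cl:set}
Let $x$ be indirect with $p>n^{-6}\|x\|$. There is a nonempty set $T$ such that $x_i\ge p/(4\ell|T|)$ for all $i\in T$, and $\one_T$ has gain at least $(1-2\delta)|T|$ on $[p/(4n^2),\,np]$.
\end{claim}

\begin{proof}
Start with $\Lambda=\emptyset$ and let $y=y^\Lambda$. Since $\sum_{s\le n}1/s\le\ell$, for some $s$ the $s$ largest coordinates of $y$ are all at least $\|y\|/(\ell s)$. Let $T\subseteq C(x)$ be the set of these coordinates. If some cheap entry has $\one_T\cdot q'>\delta|T|$, add it to $\Lambda$ and repeat. Each addition multiplies $\|y\|$ by at most $1-\delta/\ell$. After $k$ additions we would have $\|y\|\le e^{-7\ell}\|x\|<p/4$, contradicting~\eqref{eq:res}. So the process stops at a set $T$ with $\one_T\cdot q'\le\delta|T|$ for all cheap entries. By~\eqref{eq:res}, $x_i\ge y_i\ge p/(4\ell|T|)$ on $T$.

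At $t=p/(4n^2)$, every entry that is not cheap has $p'/t>n$. Hence $U_t(\one_T)\le\delta|T|$. By Claim~\ref{cl:unit}, $1-q_i(x)\le c_i/x_i\le4\ell/n^2$ for $i\in T$. So at $t=np$ we have $U_t(\one_T)\ge(1-4\ell/n^2)|T|-1/n\ge(1-\delta)|T|$.
\end{proof}

By Claim~\ref{cl:pack}, such sets are nearly disjoint when they come from well-separated prices. The next claim shows that this is very restrictive.

\begin{claim}\label{cl:overlap}
Let $T_1,\dots,T_s$ be independent random subsets of $[n]$, each empty or of size in $[w,2w)$, with $\Pr[i\in T_j]\le wr_i$ for all $i,j$. Suppose that almost surely $|\bigcup_{j\in J}T_j|\ge(1-2\delta)\sum_{j\in J}|T_j|$ for all $J\subseteq[s]$. Then $K:=\sum_j\Pr[T_j\ne\emptyset]=O(1+\delta^2n)$.
\end{claim}

\begin{proof}
Assume $K\ge4$. Let $\mu_i=\sum_j\Pr[i\in T_j]$, so that $wK\le\sum_i\mu_i\le2wK$. Call $i$ \emph{popular} if $\mu_i>2wr_i$. The sum of $\mu_i$ over popular items is at least $wK-2w\ge wK/2$. For a popular item, no single $j$ contributes more than half of $\mu_i$. In particular, two of the sets intersect with positive probability. The hypothesis then gives $1\le2\delta\cdot4w$, that is, $w\ge1/(8\delta)$.

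Let $z=\min\{1,wK/(2n)\}$, and keep each index $j$ independently with probability $2nz/(wK)$. Let $N_i$ be the number of kept sets that contain $i$, and let $z_i=\E N_i$. The sum of $z_i$ is at most $4nz$ over all items and at least $nz$ over popular items. The hypothesis says that $\sum_i(N_i-1)_+\le2\delta\sum_iN_i$, so
\[
\sum_i\E(N_i-1)_+\le8\delta nz.
\]
Let $i$ be popular. The indices $j$ can be split into two groups that each contribute at least $z_i/4$ to $z_i$. If $z_i\le4$, this gives $\Pr[N_i\ge2]\ge(1-e^{-z_i/4})^2\ge z_i^2/64$. If $z_i>4$, then $\E(N_i-1)_+\ge z_i-1$. In both cases, as $z\le1$,
\[
\E(N_i-1)_+\ge\frac{\min\{z_i,z_i^2\}}{64}\ge\frac{zz_i-z^2/4}{64}.
\]
Summing over popular items gives $3nz^2/256\le8\delta nz$, so $z<700\delta<1$. Hence $z=wK/(2n)$, and $K\le1400\,\delta n/w\le11200\,\delta^2n$.
\end{proof}

For each type of Lemma~\ref{lem:high}, let $T(x)$ be the first set, in a fixed order, that satisfies Claim~\ref{cl:set}. Fix a power of two $w\le n$ and a residue class modulo $\lceil\log_2(8n^3)\rceil$. There are $O(\log^2n)$ such choices. For $j$ in the class, let $G_j$ be the set of these types with $p(x)\in[2^j,2^{j+1})$ and $|T(x)|\in[w,2w)$. Define
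\[
\pi_j(T)=\frac{2^j}{8\ell}\Pr[x\in G_j\text{ and }T(x)=T].
\]
If $x\in G_j$ and $i\in T(x)$, then $x_i\ge2^j/(8\ell w)$. So~\eqref{eq:norm} gives $\sum_{T\ni i}\pi_j(T)\le wr_i$. Summing over $i$ shows that $\pi_j$ has total mass at most $1$. Draw independent sets $T_j$ from $\pi_j$, placing the remaining mass on $\emptyset$.

The intervals of Claim~\ref{cl:set} for different $j$ in the class have disjoint interiors. By Claim~\ref{cl:pack}, any finitely many of the $T_j$ therefore satisfy the hypothesis of Claim~\ref{cl:overlap}. The types in $\bigcup_jG_j$ thus contribute at most $16\ell\sum_j\Pr[T_j\neq\emptyset]=O(\ell(1+\delta^2n))$. Summing over the $O(\log^2n)$ choices proves Lemma~\ref{lem:high}, and with it Theorem~\ref{thm:ubk}. \qed

\section{Simple Mechanisms Do Not Suffice: Proof of Theorem~\ref{thm:lb}}\label{sec:lb}

We use the parameters
\[
b=2\lceil8\log_2B\rceil,\quad w=2kb,\quad m=\lfloor n/w\rfloor,\quad L=\Bigl\lfloor\frac m{176k^2}\Bigr\rfloor,\quad N=B^5,\quad H=n^4.
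\]
If $L=0$, then $n/(k^3\log B)=O(1)$. In that case a nonzero point mass proves the theorem, because bundling extracts its full value. So assume $L\ge1$. Then $L=\Omega(n/(k^3\log B))$ and $B\ge n>1000$.

We first construct an expanding family of blocks, and from it a chain of matroids. The chain gives a monotonic mechanism with revenue $wL/2$. We then show that all the competing mechanisms earn at most $6w$.

\subsection{Part 1: Description of the Instance}

Fix a set of $wm$ items. Below, a \emph{partition} divides this set into $m$ \emph{blocks} of size $w$. Blocks of different partitions are treated as different objects. For a set $J$ of blocks, $A(J)$ denotes their union.

\begin{lemma}\label{lem:exp}
There are $NL$ partitions such that $|A(J)|\ge(w-b/2)|J|$ for every set $J$ of at most $8kL$ of their blocks.
\end{lemma}

\begin{proof}
Arrange the items in $w$ columns of height $m$. For each partition, permute every column independently and uniformly, and take the rows as blocks.

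Fix $s\le8kL$ blocks and reveal their $sw$ items one at a time. Suppose that in the current column we have already revealed $s_1$ items from the current partition and $s_2$ from other partitions. The next item repeats an earlier one with conditional probability at most $s_2/(m-s_1)\le s/m\le1/(22k)$. So the probability of at least $sb/2$ repeats is at most
\[
\binom{sw}{sb/2}(22k)^{-sb/2}\le\Bigl(\frac{4ek}{22k}\Bigr)^{sb/2}\le2^{-sb/2}\le B^{-8s}.
\]
There are $NLm\le B^7$ blocks. By a union bound, the lemma's condition fails with probability at most $\sum_{s\ge1}B^{-s}<1$.
\end{proof}

Fix these partitions. Divide them into $N$ \emph{rounds} of $L$ partitions each, and number the partitions within each round by $1,\dots,L$. Given shifts $\sigma_1,\dots,\sigma_N\in[L]$, give every block $S$ of the $i$-th partition of round $g$ the \emph{color} $\col(S)\in[L]$ that is congruent to $i+\sigma_g$ modulo $L$. Each color is used by exactly $N$ partitions. We choose the shifts in Part~4. Everything before that holds for all shifts.

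\begin{definition}
The distribution $\D$ gives probability $H^{-j}/(Nm)$ to the type $H^j\one_S$, for each color $j$ and each block $S$ of that color. The remaining probability goes to the zero type.
\end{definition}

The zero type pays nothing, so any mechanism has revenue
\begin{equation}\label{eq:rev}
\frac1{Nm}\sum_S\frac{p(H^{\col(S)}\one_S)}{H^{\col(S)}}.
\end{equation}

\subsection{Part 2: A Long Chain of Matroids}

Recall that a set function is the rank function of a matroid if and only if it is submodular, vanishes on $\emptyset$, and increases by $0$ or $1$ when one element is added.

\begin{lemma}\label{lem:chain}
There are matroids $M_0,\dots,M_L$ on $[n]$, with rank functions $\rk_0\equiv0,\rk_1,\dots,\rk_L$, such that:
\begin{enumerate}
\item[(a)] $\rk_j(X)-\rk_{j-1}(X)$ is nondecreasing in $X$, for every $j\in[L]$;
\item[(b)] if $S$ is a block of color $j$, then $\rk_j(S)=w$, and $\rk_i(S)\le b$ for all $i<j$.
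\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=w-b$. For a set $X$ of items, a set $Z$ of colors and a set $J$ of blocks, let
\begin{align*}
F(X,Z,J)&=|X\cup A(J)|+d\,|Z\cup\col(J)|-d\,|J|,\\
\rho(X,Z)&=\min\Bigl\{wL,\ \min_{|J|\le8kL}F(X,Z,J)\Bigr\}.
\end{align*}
For $|J|\le8kL$, Lemma~\ref{lem:exp} gives
\begin{equation}\label{eq:F}
F(X,Z,J)\ge\frac b2\,|J|+d\,|Z\cup\col(J)|.
\end{equation}
This has two consequences. First, $\rho(\emptyset,Z)=d|Z|$, attained at $J=\emptyset$. Second, if $|J|\le 8kL$ and $F(X,Z,J)<wL$, then $|J|<4kL$.

The function $\rho$ is nondecreasing in $(X,Z)$, because $F$ is. We claim that it is submodular:
\begin{equation}\label{eq:sub}
\rho(X,Z)+\rho(X',Z')\ge\rho(X\cup X',Z\cup Z')+\rho(X\cap X',Z\cap Z').
\end{equation}
If one term on the left equals $wL$, it bounds the first term on the right, and the other term bounds the second by monotonicity. Otherwise the two terms are attained by sets $J,J'$ of size less than $4kL$. Then $J\cup J'$ and $J\cap J'$ have size at most $8kL$ and may be used on the right. Now $F$ is submodular in the triple $(X,Z,J)$, since its first two terms are coverage functions and its last term is modular. This proves~\eqref{eq:sub}.

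For $j\in[L]$, let $Z_j=\{j+1,\dots,L\}$ and define
\[
\rk_j(X)=\rho(X,Z_j)-d\,|Z_j|.
\]
This function is submodular and vanishes on $\emptyset$. Adding an item raises each $F$, and hence $\rho$, by $0$ or $1$. So $\rk_j$ is a matroid rank function.

For $j=1$, property (a) says that $\rk_1$ is nondecreasing. For $j\ge2$,
\[
\rk_j(X)-\rk_{j-1}(X)=d-\bigl[\rho(X,Z_j\cup\{j\})-\rho(X,Z_j)\bigr],
\]
and the bracket is nonincreasing in $X$ by~\eqref{eq:sub}.

For (b), let $S$ have color $j$. If $1\le i<j$, then $j\in Z_i$, so $F(S,Z_i,\{S\})=b+d|Z_i|$ and $\rk_i(S)\le b$. It remains to show that $\rho(S,Z_j)\ge w+d|Z_j|$. We have $wL\ge w+d|Z_j|$, so it suffices to check that $F(S,Z_j,J)-d|Z_j|\ge w$ for $|J|<4kL$.
\begin{itemize}
\item If $J=\emptyset$ or $J=\{S\}$, this quantity equals $w$.
\item If $S\in J$ and $|J|\ge2$, then by~\eqref{eq:F} it is at least $b+d=w$, since $j\notin Z_j$.
\item If $S\notin J$ and $J\ne\emptyset$, then by Lemma~\ref{lem:exp} applied to $J\cup\{S\}$ it is at least
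\[
(w-b/2)(|J|+1)-d|J|=w+(|J|-1)\,b/2\ge w.\qedhere
\]
\end{itemize}
\end{proof}

\subsection{Part 3: From Matroids to a Monotonic Mechanism}

Let $P_0=0$, and let $P_j=wH^j/2$ for $j\in[L]$. At \emph{level} $j$ the seller offers every independent set of $M_j$ at price $P_j$. The buyer takes an offer of maximum utility. Ties go to the highest level, and then follow a fixed order. Call this deterministic mechanism $\mathcal M$.

\begin{lemma}\label{lem:mech}
The mechanism $\mathcal M$ is monotonic and buy-$k$ incentive-compatible for $\D$. Its revenue is $wL/2$.
\end{lemma}

\begin{proof}
By the greedy algorithm for matroids~\cite{Edmonds}, the best set at level $j$ has value
\[
h_j(x)=\int_0^\infty\rk_j(\{i:x_i>\theta\})\,d\theta.
\]
By Lemma~\ref{lem:chain}(a), $h_j-h_i$ is nondecreasing in $x$ whenever $i<j$. Suppose that $x$ chooses level $j$ and that $y\ge x$. For every $i<j$,
\[
h_j(y)-h_i(y)\ge h_j(x)-h_i(x)\ge P_j-P_i.
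\]
So $y$ chooses a level of at least $j$, and $\mathcal M$ is monotonic.

Now let $x=H^j\one_S$, where $S$ has color $j$. By Lemma~\ref{lem:chain}(b), $S$ is offered at level $j$, and buying it gives utility $wH^j/2$. Consider any multi-set of at most $k$ offers. If one of them has level at least $j$, the utility is at most $wH^j-P_j=wH^j/2$. Otherwise each offer contains at most $b$ items of $S$, and the utility is at most $kbH^j=wH^j/2$. The zero type cannot gain from any purchase. So $\mathcal M$ is buy-$k$ incentive-compatible.

Levels above $j$ are strictly worse for $x$, so $x$ pays $P_j$. By~\eqref{eq:rev}, the revenue is $wL/2$.
\end{proof}

\subsection{Part 4: The Competing Mechanisms Earn Little}

\begin{lemma}\label{lem:bm}
For all shifts, $\BMRev(\D)\le4w$.
\end{lemma}

\begin{proof}
Fix a buy-many mechanism with unit costs $c_i$. Say that item $i$ is \emph{tied} to color $j$ if $H^j/n^2\le c_i<n^2H^j$. Since $H=n^4$, each item is tied to at most one color.

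Let $x=H^j\one_S$ be in the support, and let $i\in S$ be an item that is not tied to $j$. If $c_i\ge n^2H^j$, then $q_i(x)\le p(x)/c_i\le1/n$. If $c_i<H^j/n^2$, then some entry has $p'<q_i'H^j/n^2$. Buying $\lceil n/q_i'\rceil$ copies of it costs at most $2H^j/n$ and misses item $i$ with probability at most $e^{-n}\le1/n$. The buyer may do this for all items of the second kind at once. Comparing this deviation with her own entry gives
\[
p(x)/H^j\le|\{i\in S:i\text{ is tied to }j\}|+3w/n.
\]
Each of the $wm$ items lies in exactly $N$ blocks of each color. By~\eqref{eq:rev}, the revenue is at most $w+3wL/n\le4w$.
\end{proof}

\begin{lemma}\label{lem:simple}
For some shifts, every mechanism in $\mathcal F$ and every mechanism with at most $B$ entries has revenue at most $6w$.
\end{lemma}

\begin{proof}
The \emph{profile} of a mechanism assigns to every block $S$ and every $j\in[L]$ the number $\phi(S,j)$ obtained by rounding $p(H^j\one_S)/H^j$ down to a multiple of $w/L$. The profile does not depend on the shifts, and $0\le\phi\le w$. In any mechanism the payment is nondecreasing along a ray. Indeed, for $s<t$ the two incentive constraints between $sy$ and $ty$ give $y\cdot q(ty)\ge y\cdot q(sy)$, and then $p(ty)\ge p(sy)$. So Claim~\ref{cl:ray} gives
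\begin{equation}\label{eq:profile}
\sum_j\phi(S,j)\le2\sum_j\int_{H^j}^{H^{j+1}}p(t\one_S)\,\frac{dt}{t^2}\le2w.
\end{equation}

Choose the shifts independently and uniformly. For a fixed profile, let $W_g=\frac1m\sum_S\phi(S,\col(S))$, where $S$ ranges over the blocks of round $g$. By~\eqref{eq:rev}, every mechanism with this profile has revenue at most $w+\frac1N\sum_gW_g$. The $W_g$ are independent and lie in $[0,wL]$. Each block has a uniformly random color, so $\E W_g\le2w$ by~\eqref{eq:profile}. Using $e^z\le1+2z$ on $[0,1]$, we obtain
\[
\Pr\Bigl[\sum_gW_g\ge5wN\Bigr]\le e^{-5N/L}\prod_g\E\,e^{W_g/(wL)}\le e^{-N/L}\le e^{-B^4}.
\]

It remains to count profiles. The family $\mathcal F$ has at most $2^B$. For a menu with at most $B$ entries we may break ties toward the highest price, which does not lower the revenue. After repeating entries if necessary, the menu is a point of $\R^{B(n+1)}$. Its profile is determined by the signs of the following affine functions of that point:
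\begin{itemize}
\item the difference in utility between two entries, for each of the at most $B^8$ types $H^j\one_S$;
\item the difference between two prices;
\item the difference between a price and $iwH^j/L$, for $i,j\in[L]$.
\end{itemize}
There are at most $2B^{10}$ such functions. By the standard bound on the number of faces of a hyperplane arrangement, $h$ affine functions on $\R^D$ have at most $\sum_{i\le D}2^i\binom hi\le(2h+1)^D$ sign patterns. So these menus have at most $(4B^{10}+1)^{B(n+1)}\le e^{B^3}$ profiles. Since $2^B+e^{B^3}<e^{B^4}$, a union bound completes the proof.
\end{proof}

\subsection{Part 5: Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take the shifts given by Lemma~\ref{lem:simple}. By Lemma~\ref{lem:mech}, $\mathcal M$ is deterministic, monotonic and buy-$k$ incentive-compatible, and it earns $wL/2$. By Lemmas~\ref{lem:bm} and~\ref{lem:simple}, every competing mechanism earns at most $6w$. The ratio is at least $L/12=\Omega(n/(k^3\log B))$.
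\end{proof}

\section{Conclusion}\label{sec:conc}

Monotonicity and the buy-many constraint both remove the infinite gap between simple and optimal mechanisms, but they leave the seller very different power. A buy-many seller can beat item pricing by a factor of $\Theta(\log n)$. A monotonic seller can beat it by $\Theta(n/\log n)$, even without lotteries and against a buyer who makes any constant number of purchases. No class of mechanisms with polynomial description length reduces the order of this factor. Three questions remain open.

\begin{itemize}
\item What is the exact dependence on $k$? The gap for monotonic buy-$k$ mechanisms is polynomial for $k\le n^{1/3-\varepsilon}$ and polylogarithmic for $k\ge\sqrt n$. The same two exponents appear in the bounds of~\cite{BH} for learning submodular functions.
\item Can menus of size $B$ always achieve a ratio of $O(n/\log B)$ against $\MonRev$, for $n\le B\le2^n$? This would match Theorem~\ref{thm:lb}.
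\item Our monotonic mechanism is described by a polynomial number of blocks when $B=n$. Given an explicitly listed distribution, how well can the optimal monotonic revenue be approximated in polynomial time?
\end{itemize}

\appendix

\section{The Buy-$k$ Hierarchy Is Strict: Proof of Proposition~\ref{prop:strict}}\label{app}

Our menus have the same form as the candidate menus in~\cite{AKLS}. We change the distribution so that their optimality can be proved. Let $\D$ give probabilities $1/43$, $21/43$ and $21/43$ to the types
\[
x=(1,1),\qquad y=(2,0),\qquad z=(2.1,\,2).
\]
The utility of $z$ from $s$ copies of the lottery $(\alpha,\alpha)$, each at price $2\alpha$, is
\[
g_s(\alpha)=4.1\bigl(1-(1-\alpha)^s\bigr)-2s\alpha.
\]
For $0<\alpha\le1/(4s)$ we have $(1-\alpha)^s\ge3/4$, and therefore
\begin{equation}\label{eq:g}
g_s'(\alpha)\ge s,\qquad g_s(\alpha)\ge s\alpha,\qquad g_{s+1}(\alpha)>g_s(\alpha).
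\end{equation}
So $g_k(\alpha)=0.1$ has a unique solution $\alpha_k$ in $(0,1/(4k)]$. It satisfies $\alpha_k\le1/(10k)\le1/(4(k+1))$, and so~\eqref{eq:g} gives $\alpha_{k+1}<\alpha_k$. The next two claims therefore prove the proposition.

\begin{claim}
For all $k\ge1$, $\BkRev{k}(\D)\ge(126+2\alpha_k)/43$.
\end{claim}

\begin{proof}
Sell $(\alpha_k,\alpha_k)$ to $x$ at price $2\alpha_k$, sell $(1,0)$ to $y$ at price $2$, and sell $(1,1)$ to $z$ at price $4$. Types $x$ and $y$ have utility $0$. They value no entry above its price, so no multi-set gives them positive utility. Type $z$ has utility $0.1$. After she buys $(1,0)$ or $(1,1)$, which gives her utility $0.1$, no further entry adds more value than it costs. Finally, $s\le k$ copies of the lottery give her $g_s(\alpha_k)\le0.1$, by~\eqref{eq:g}.
\end{proof}

\begin{claim}
For all $k\ge2$, $\BkRev{k}(\D)\le(126+2\alpha_k)/43$.
\end{claim}

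\begin{proof}
Fix a buy-$k$ mechanism. Write $a=q(x)$, $\beta=q_1(y)$ and $\sigma=u(y)=2\beta-p(y)\ge0$. The entry of $y$ gives $z$ utility at least $0.1\beta+\sigma$. So $\tau:=u(z)-0.1\beta-\sigma$ is nonnegative. With $\Delta=\sigma+\tau$, we have $u(z)\le0.1+\Delta$ and
\begin{equation}\label{eq:yz}
p(y)+p(z)\le(2\beta-\sigma)+(4.1-u(z))\le6-\Delta.
\end{equation}
Type $y$ may buy the entry of $x$, so $2a_1-p(x)\le\sigma$. Type $z$ may buy the entries of both $x$ and $y$, so $2a_2-p(x)\le\tau$. Since $p(x)\le a_1+a_2$, both $a_1$ and $a_2$ are at least $\alpha:=(p(x)-\Delta)/2$.

We show that $\alpha\le\alpha_k+10\Delta$. We may assume $\alpha>\alpha_k$. For $1\le s\le k$, buying $s$ copies of the entry of $x$ gives $z$ utility at least $g_s(\alpha)-s\Delta$. Hence $g_s(\alpha)-0.1\le2s\Delta$. There are three cases.
\begin{itemize}
\item If $\alpha\le1/(4k)$, take $s=k$. By~\eqref{eq:g}, $\alpha-\alpha_k\le2\Delta$.
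\item If $1/(4k)<\alpha\le1/4$, take $s=\lfloor1/(4\alpha)\rfloor$. Then $s\alpha\ge1/8$, so $g_s(\alpha)-0.1\ge s\alpha/5$ and $\alpha\le10\Delta$.
\item If $\alpha>1/4$, take $s=1$. Then $\alpha\le2.1\alpha-0.1\le2\Delta$.
\end{itemize}
Thus $p(x)=2\alpha+\Delta\le2\alpha_k+21\Delta$. Together with~\eqref{eq:yz}, this gives $p(x)+21(p(y)+p(z))\le126+2\alpha_k$.
\end{proof}

\end{document}
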